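\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\tx}{\tilde{X}}
\newcommand{\dte}{{\mathcal D}_{e,t}}
\newcommand{\vte}{\tx_{e,t}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\vv}{{\mathbb V}}
\newcommand{\schur}{{\mathbb S}}
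\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\setcounter{section}{-1}

\title[Syzygies of blowups]{Syzygies of projective varieties blown up at nonsingular subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tx$ be the blowup of a nonsingular projective variety $X$ along a nonsingular
subscheme $Z$ of codimension $r$ that is cut out in degree $d$. Embed $\tx$ by
$\dte = tE_0 - eE$. We give an explicit constant $\delta$, independent of $e$, and
compute all nonlinear Betti numbers $\beta_{p,p+q}$ of this embedding with
$p \le t - ed - \delta$, in terms of the normal bundle of $Z$ and the syzygies of
Veronese modules. In this range, $\dte$ has property $N_p$ if and only if the $e$-th
Veronese embedding of $\pp^{r-1}$ does. We also show that the coordinate ring is Koszul
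for all $e \ge 1$ and $t \ge ed + \delta$. For an arbitrary scheme of fat points in
$\pp^n$ of regularity $\sigma$, the analogous criterion for $N_p$, $p \ge 1$, holds as
soon as $t \ge \sigma + p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X \subseteq \pp^N$ be a nonsingular projective variety of dimension $n$. Let $Z$ be
a nonempty nonsingular closed subscheme of pure codimension $r \ge 2$, with ideal sheaf
$\ci$. Write $\pi: \tx \rightarrow X$ for the blowup along $Z$, $E$ for the exceptional
divisor and $E_0$ for the pull-back of the hyperplane class. Fix integers $d \ge 1$ and
$\tau \ge 0$ such that $\ci(d)$ is globally generated and $T_X(\tau)$ is nef. For
$X = \pp^n$ one may take $\tau = 0$. When $e \ge 1$ and $t > ed$, the divisor
$\dte = tE_0 - eE$ is very ample, and we call the resulting embedded variety $\vte$. Much
is known about when $\vte$ is arithmetically Cohen-Macaulay (see \cite{ch, chtv, ggp, ha,
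ht}). Our subject is its minimal free resolution.

H\`a \cite{ha} proved that if $X$ is a surface with $H^1(X, \calo_X) = 0$, then $\vte$ has
property $N_p$ for every $p$ once $t \gg e$. His paper ends with the problem of an explicit
bound for $t$, and offers one for these surfaces. In higher dimension, the available
general theorems require $e$ to grow with $p$. For example, the theorem of Ein and
Lazarsfeld on adjoint bundles \cite{el93} gives $N_p$ for large $t$ when
$e \ge p + n + 2 - r$, and multigraded regularity \cite{hss} gives statements of the same
kind. The asymptotic theorems of \cite{el12, park} let the divisor grow in an ample
direction. They do not apply when $e$ is fixed, a situation that Bruce \cite{bruce} has
studied for products of projective spaces.

We give a necessary and sufficient condition for $N_p$, in every dimension and for every
$e$, with an explicit bound on $t$. The only obstruction comes from the fibers of
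$E \rightarrow Z$, which $\dte$ embeds as Veronese varieties. The result holds for each row
of the Betti table separately. Here $\ck_{p,q}$ denotes the space of $p$-th syzygies of
weight $q$.

\begin{thm}[Theorem \ref{main}]
Let $\delta = (n+1)^3(d+\tau)$. Suppose $e \ge 1$, $p \ge 0$, $q \ge 2$ and
$t \ge ed + p + \delta$. Then
\[ \ck_{p,q}(\tx, \dte) \not= 0 \iff
   \ck_{p',q}(\pp^{r-1}, \calo(e)) \not= 0 \mbox{ for some } p' \le p. \]
In particular, $\vte$ has property $N_p$ if and only if the $e$-th Veronese embedding of
$\pp^{r-1}$ has property $N_p$.
\end{thm}

Theorem \ref{main} also expresses the dimension of $\ck_{p,q}(\tx, \dte)$ as an Euler
characteristic on $Z$. It follows that H\`a's theorem holds for every center of
codimension two in every $X$, with no hypothesis on the cohomology of $\calo_X$. It also
follows that the theorem does not extend to higher codimension. If $r \ge 3$ and
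$e \ge 3$, then $N_{3e-2}$ fails for all large $t$ (Corollary \ref{values}). The
coefficient $d$ of $e$ in our bound cannot be lowered in general (Remark \ref{sharp}).

The Koszul property meets no such obstruction. Conca, Herzog, Trung and Valla \cite{chtv}
established it for suitable embeddings of blowups of complete intersections, and for
arbitrary ideals when $e$ is also large. For a nonsingular center we obtain it for all
$e$.

\begin{thm}[Theorem \ref{koszul}]
If $e \ge 1$ and $t \ge ed + (n+1)^2(d+\tau)$, then $\vte$ is projectively normal and its
homogeneous coordinate ring is Koszul.
\end{thm}

For fat points in $\pp^n$, the setting of Geramita, Gimigliano and Pitteloud \cite{ggp},
we allow unequal multiplicities and remove the constant $\delta$. The bound takes the same
form as Green's bound $t \ge p$ for $\calo_{\pp^n}(t)$ \cite{gr}.

\begin{thm}[Theorem \ref{fat}]
Let $m_1P_1 + \dots + m_hP_h$ be a scheme of fat points in $\pp^n$ whose ideal sheaf has
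regularity $\sigma$. Suppose $p \ge 1$ and $t \ge \sigma + p$. Then
$tE_0 - \sum m_\nu E_\nu$ has property $N_p$ if and only if $\calo_{\pp^{n-1}}(m_\nu)$ has
property $N_p$ for every $\nu$.
\end{thm}

The proofs push the kernel bundles that compute the syzygies down to $X$. In the first
section we describe the resulting sheaves along $Z$. In the second we prove the vanishing
theorems that we need, and deduce Koszulness. In the third we bound the regularity of the
direct images, uniformly in $e$, and read off the syzygies.

These results reduce the problem to the Veronese case, but they do not settle that case.
For $r \ge 4$ and $e \ge 5$ we know no more about the largest admissible $p$ than the
bounds $e+1 \le p \le 3e-3$ of \cite{bcr, op}. We also make no claim that $\delta$ is
optimal.

The base field $k$ is algebraically closed of characteristic $0$.

\section{Syzygies along the exceptional divisor}

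We begin with notation. Let $L$ be a very ample line bundle on a projective variety $Y$.
The space $\ck_{p,q}(Y,L)$ is the part of degree $p+q$ of
$\operatorname{Tor}_p^S(\oplus_{m \ge 0} H^0(L^m), k)$, where $S = \sym H^0(L)$. The bundle
$L$ has {\it property} $N_p$ if $\ck_{p',q}(Y,L) = 0$ for all $p' \le p$ and $q \ge 2$.

For a globally generated vector bundle $\cf$, let $M_\cf$ be the kernel of
$H^0(\cf) \otimes \calo \rightarrow \cf$. If $H^i(Y, L^m) = 0$ for all $i, m > 0$, then
\begin{equation} \label{kernel}
\ck_{p,q}(Y, L) \simeq H^{q-1}(Y, \wedge^{p+q-1} M_L \otimes L)
\quad \mbox{for } p \ge 0,\ q \ge 2
\end{equation}
(see \cite[Proposition 2.1]{park}). Since the characteristic is $0$, exterior powers are
direct summands of tensor powers. Projective bundles parametrize quotients. We use freely
that $\pi_* \calo(-mE) = \ci^m$ and $R^i\pi_* \calo(-mE) = 0$ for $m \ge 0$ and $i > 0$.

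Let $M_e$ be the kernel bundle of $\calo(e)$ on $\pp^{r-1} = \pp(U)$, where $\dim U = r$.
For $i, j, s \ge 0$, put
\[ \vv^i_{j,s} = H^i(\pp^{r-1}, \wedge^j M_e \otimes \calo(e+s)). \]
The bundle $\wedge^j M_e \otimes \calo(e+s)$ has a right resolution by the acyclic bundles
$\wedge^{j-m} \sym^e U \otimes \calo((m+1)e+s)$, $0 \le m \le j$. Hence $\vv^i_{j,s}$ is a
polynomial representation of $GL(U)$ of degree $(j+1)e+s$, and it vanishes when $j < i$.
For a vector bundle $\cg$ of rank $r$, we write $\vv^i_{j,s}(\cg)$ for the associated
bundle, which is a direct sum of Schur functors $\schur_\lambda \cg$. By (\ref{kernel}),
\begin{equation} \label{veronese}
\vv^{q-1}_{p+q-1,0} = \ck_{p,q}(\pp^{r-1}, \calo(e)) \quad \mbox{for } p \ge 0,\ q \ge 2.
\end{equation}
The spaces with $s > 0$ are syzygies of Veronese modules, studied in \cite{bcr} as Koszul
homology of powers of the maximal ideal. They never appear earlier than those with $s=0$.

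\begin{lemma} \label{monotone}
Let $i \ge 1$ and $a \ge 0$. If $\vv^i_{j,0} = 0$ for all $j \le a$, then
$\vv^i_{j,s} = 0$ for all $j \le a$ and $s \ge 0$.
\end{lemma}

\begin{proof}
We use induction on $r \ge 1$. The case $r = 1$ is trivial. Let $\pp' \subset \pp^{r-1}$
be the hyperplane $x_r = 0$, and $M'_e$ its kernel bundle. Grade the Koszul complex that
computes (\ref{veronese}) by the degree in $x_r$. Its part of degree $0$ is the
corresponding complex for $\pp'$, so the hypothesis also holds for $\pp'$.

Now $M_e|_{\pp'}$ is the direct sum of $M'_e$ and a trivial bundle. By induction,
$H^i(\pp', \wedge^j M_e|_{\pp'}(e+s)) = 0$ for $j \le a$ and $s \ge 0$. Multiplication by
$x_r$ therefore maps $\vv^i_{j,s-1}$ onto $\vv^i_{j,s}$ for every $s \ge 1$, and the lemma
follows.
\end{proof}

We return to the blowup. Let $\cn$ be the normal bundle of $Z$ in $X$, and let
$L = \calo_{\tx}(\dte)$. For the rest of this section, assume that $\pi_* L = \ci^e(t)$ is
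globally generated. Define
\begin{gather*}
\cp_a(L) = \wedge^a M_L \otimes L, \qquad \cs^i_a(L) = R^i\pi_* \cp_a(L), \\
M_{L,Z} = \ker \big( H^0(L) \otimes \calo_Z \rightarrow (\sym^e \cn^*)(t) \big).
\end{gather*}
The last map is surjective, so $M_{L,Z}$ is a vector bundle on $Z$.

\begin{lemma} \label{filtration}
For all $a, i, s \ge 0$, the natural map
\[ R^i\pi_*\big(\cp_a(L)(-(s+1)E)\big) \rightarrow R^i\pi_*\big(\cp_a(L)(-sE)\big) \]
is injective. Its cokernel has a filtration with quotients
\begin{equation} \label{pieces}
\wedge^{a-j} M_{L,Z} \otimes \vv^i_{j,s}(\cn^*) \otimes \calo_Z((j+1)t),
\qquad 0 \le j \le a.
\end{equation}
\end{lemma}

\begin{proof}
Write $\cp = \cp_a(L)(-sE)$. We first show that
$R^i\pi_* \cp \rightarrow R^i\pi_*(\cp|_E)$ is surjective for every $i$.

Let $z \in Z$. Choose an affine neighborhood $\Omega$ of $z$ on which $\calo_X(1)$ is
trivial and $\ci = (x_1, \dots, x_r)$. The $x_\nu$ define a morphism
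$\rho: \pi^{-1}\Omega \rightarrow \pp^{r-1}$ with $\rho^*\calo(1) = \calo(-E)$. It
identifies $E \cap \pi^{-1}\Omega$ with $(Z \cap \Omega) \times \pp^{r-1}$.

The monomials of degree $e$ in the $x_\nu$ generate $\ci^e_z$ minimally. After shrinking
$\Omega$, the surjection $H^0(L) \otimes \calo_\Omega \rightarrow \ci^e$ is therefore
isomorphic to the direct sum of the map given by these monomials and a zero map. Thus, over
$\Omega$, the bundle $M_L$ is the direct sum of $\rho^*M_e$ and a trivial bundle. So
$\cp \simeq \rho^*\cb$ for some vector bundle $\cb$ on $\pp^{r-1}$. The composite
\[ \calo(\Omega) \otimes H^i(\cb) \rightarrow H^i(\pi^{-1}\Omega, \cp) \rightarrow
   H^i(E \cap \pi^{-1}\Omega, \cp|_E) = \calo(Z \cap \Omega) \otimes H^i(\cb) \]
is surjective, which proves the claim. The long exact sequence of
$0 \rightarrow \cp(-E) \rightarrow \cp \rightarrow \cp|_E \rightarrow 0$ thus breaks into
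short exact sequences. Hence the map in the lemma is injective, with cokernel
$R^i\pi_*(\cp|_E)$.

On $E = \pp(\cn^*)$, let $M_{E/Z}$ be the kernel of
$\pi^* \sym^e \cn^* \rightarrow \calo_E(e)$, where $\calo_E(1) = \calo(-E)|_E$. There is an
exact sequence
\[ 0 \rightarrow \pi^* M_{L,Z} \rightarrow M_L|_E \rightarrow
   M_{E/Z} \otimes \pi^*\calo_Z(t) \rightarrow 0. \]
It splits locally over $Z$, because the surjection defining $M_{L,Z}$ does. The induced
filtration of $\cp|_E$ therefore also splits locally over $Z$. It has quotients
\[ \pi^*\big(\wedge^{a-j} M_{L,Z} \otimes \calo_Z((j+1)t)\big) \otimes
   \wedge^j M_{E/Z} \otimes \calo_E(e+s). \]
Applying $R^i\pi_*$ gives (\ref{pieces}).
\end{proof}

\begin{pro} \label{local}
Let $p \ge 0$ and $q \ge 2$. Then $\cs^{q-1}_{p+q-1}(L)$ has a finite filtration whose
quotients are the sheaves {\rm (\ref{pieces})} with $i = q-1$, $a = p+q-1$ and $s \ge 0$.
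If $\rank M_{L,Z} \ge p$, then
\[ \cs^{q-1}_{p+q-1}(L) \not= 0 \iff
   \ck_{p',q}(\pp^{r-1}, \calo(e)) \not= 0 \mbox{ for some } p' \le p. \]
\end{pro}

\begin{proof}
Since $-E$ is $\pi$-ample and $i \ge 1$, we have $R^i\pi_*(\cp_a(L)(-sE)) = 0$ for
$s \gg 0$. Lemma \ref{filtration} now gives the filtration.

Suppose $\ck_{p',q}(\pp^{r-1}, \calo(e)) \not= 0$ with $p' \le p$. Then the quotient with
$j = p'+q-1$ and $s = 0$ is nonzero, by (\ref{veronese}) and the inequality
$a - j = p - p' \le \rank M_{L,Z}$. If no such $p'$ exists, then $\vv^i_{j,0} = 0$ for all
$j \le a$, and every quotient vanishes by Lemma \ref{monotone}.
\end{proof}

\section{Vanishing theorems and Koszulness}

For sheaves on $X$ or $Z$, regularity means Castelnuovo-Mumford regularity with respect to
$\calo(1)$. Throughout this section and the next, we set
\[ c = d + \tau \quad \mbox{and} \quad w = (n+1)^2 c. \]
The bundle $\cn^*(d)$ is globally generated. The bundle $\cn(\tau)$ is a quotient of
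$T_X(\tau)|_Z$. So both are nef. The next lemma uses the flag bundle argument of Demailly
\cite{de}.

\begin{lemma} \label{schur}
Let $\cg$ be $\cn^*(d)$ or $\cn(\tau)$, and let $\lambda$ be a partition, possibly empty.
Then $H^i(Z, (\schur_\lambda \cg)(y)) = 0$ for $i > 0$ and $y > n^2c$. In particular,
$\schur_\lambda \cg$ is $w$-regular.
\end{lemma}

\begin{proof}
The determinants of $\cn^*(d)$ and $\cn(\tau)$ have product $\calo_Z(rc)$. Hence
$(\det \cg)^{-1}(rc)$ is nef. Also
\[ \omega_Z^{-1}(n\tau + rd) = \det (T_X(\tau))|_Z \otimes \det (\cn^*(d)) \]
is nef. Since $r(r-1)c + n\tau + rd \le n^2c$, the line bundle
$A = \omega_Z^{-1} \otimes (\det \cg)^{1-r}(y)$ is ample.

We may assume that $\lambda$ has at most $r$ parts. Let $\phi: F \rightarrow Z$ be the full
flag bundle of $\cg$, with tautological line bundles $Q_1, \dots, Q_r$, where $Q_1$ is a
quotient of $\phi^*\cg$. Then $Q^\lambda = \bigotimes Q_\nu^{\lambda_\nu}$ has direct image
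$\schur_\lambda \cg$ and no higher direct images. Since
$\omega_{F/Z} = \bigotimes Q_\nu^{2\nu - r - 1}$, we have
\[ Q^\lambda \otimes \phi^*\calo_Z(y) = \omega_F \otimes
   \Big( \bigotimes_\nu Q_\nu^{\lambda_\nu + 2(r-\nu)} \Big) \otimes \phi^*A. \]
The middle factor is nef and $\phi$-ample, so its product with $\phi^*A$ is ample. Kodaira's
theorem gives the vanishing. The last assertion holds because $w - n > n^2c$.
\end{proof}

The following estimate is standard (cf. \cite[Section 3]{ar}).

\begin{lemma} \label{tensor}
Let $\cf$ and $\cf'$ be vector bundles on $Z$.
\begin{enumerate}
\item If $\cf$ is $0$-regular and $W \rightarrow H^0(\cf)$ is a surjective linear map, then
the kernel of $W \otimes \calo_Z \rightarrow \cf$ is $w$-regular.
\item If $\cf$ is $b$-regular and $\cf'$ is $b'$-regular, then $\cf \otimes \cf'$ is
$(b + b' + (n-2)w)$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
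By Lemma \ref{schur}, $\calo_Z$ is $w$-regular. In (1), the map
$W \otimes H^0(\calo_Z(w-1)) \rightarrow H^0(\cf(w-1))$ is surjective by Mumford's theorem,
and $H^{i-1}(\cf(w-i)) = 0$ for $i \ge 2$. The long exact sequence gives (1).

Applying (1) repeatedly, we obtain a left resolution of $\cf$ whose $j$-th term is a sum of
copies of $\calo_Z(-b-jw)$. Tensor it with $\cf'$. Only the terms with
$j \le \dim Z \le n-2$ affect the cohomology, and (2) follows.
\end{proof}

On $\tx$, the divisors $E_0$ and $G = dE_0 - E$ are base point free. Together they embed
$\tx$ in a product of two projective spaces. For a sheaf $\cf$ on $\tx$, write
$\cf(x,y) = \cf \otimes \calo(xE_0 + yG)$. Thus $\calo(\dte) = \calo(t-ed, e)$.

\begin{mydef}
A coherent sheaf $\cf$ on $\tx$ is {\it biregular} if $H^i(\cf(-x,-y)) = 0$ whenever
$x, y \ge 0$ and $i = x + y > 0$.
\end{mydef}

We use the multigraded form of Mumford's theorem \cite[Theorem 2.1]{hss}. If $\cf$ is
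biregular, then $\cf$ is globally generated. Moreover, for all $x, y \ge 0$, the sheaf
$\cf(x,y)$ is biregular and the map
\begin{equation} \label{mumford}
H^0(\cf) \otimes H^0(\calo(x,y)) \rightarrow H^0(\cf(x,y))
\end{equation}
is surjective. Consequently, for $i > 0$ and any integers $x, y$,
\begin{equation} \label{range}
H^i(\cf(x,y)) = 0 \quad \mbox{if } \max(-x,0) + \max(-y,0) \le i.
\end{equation}

The point of the next proposition is that no positive multiple of $G$ is needed.

\begin{pro} \label{structure}
The line bundle $\calo(w-d, 0)$ is biregular.
\end{pro}

\begin{proof}
Let $x, y \ge 0$ with $0 < i = x+y \le n$. We must show that
$H^i(\tx, \calo(bE_0 + yE)) = 0$, where
\[ b = w - d - x - yd \ge w - (n+1)d. \]
The bundle $\calo(bE_0 + yE)$ is filtered by $\calo(bE_0)$ and the sheaves
$\calo(bE_0 + jE)|_E$ with $1 \le j \le y$.

Since $b > n\tau$, the bundle $\omega_X^{-1}(b)$ is ample. Hence
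$H^i(\tx, \calo(bE_0)) = H^i(X, \calo_X(b)) = 0$.

If $j < r$, all direct images of $\calo(jE)|_E$ vanish. If $j \ge r$, then
\[ H^i(E, \calo(bE_0 + jE)|_E) =
   H^{i-r+1}\big(Z, \sym^{j-r}\cn \otimes \det \cn \otimes \calo_Z(b)\big). \]
Here $i - r + 1 \ge 1$, because $i \ge y \ge j \ge r$. The bundle on the right is
$\schur_\lambda(\cn(\tau))$ twisted by $b - j\tau$, for a partition $\lambda$ of $j$.
Since $b - j\tau \ge w - (n+1)c > n^2c$, its higher cohomology vanishes by Lemma
\ref{schur}.
\end{proof}

In particular, if $e \ge 1$ and $t \ge ed + w$, then all positive powers of $\calo(\dte)$
are biregular. So (\ref{kernel}) applies to $\dte$. Moreover $\ci^e(t)$ is $0$-regular on
$X$, so the results of Section 1 apply as well.

\begin{lemma} \label{step}
Let $L = \calo(u,e)$ with $u \ge w$ and $e \ge 1$. If $\cf$ is a biregular vector bundle,
then so are $M_L \otimes \cf(1,1)$ and $M_\cf \otimes L$.
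\end{lemma}

\begin{proof}
Let $x, y \ge 0$ with $i = x + y > 0$. Put $\cf' = \cf(1-x, 1-y)$ and $L' = L(-x,-y)$, and
consider the exact sequences
\begin{gather*}
0 \rightarrow M_L \otimes \cf' \rightarrow H^0(L) \otimes \cf' \rightarrow
  L \otimes \cf' \rightarrow 0, \\
0 \rightarrow M_\cf \otimes L' \rightarrow H^0(\cf) \otimes L' \rightarrow
  \cf \otimes L' \rightarrow 0.
\end{gather*}
The middle terms have no $H^i$, because $\cf$ and $L$ are biregular. If $i \ge 2$, the
right-hand terms have no $H^{i-1}$, by (\ref{range}) and the inequality
$\max(x-1,0) + \max(y-1,0) \le i-1$. If $i = 1$, then $\cf'$ is biregular and both indices
of $L'$ are nonnegative. Both sequences are then exact on global sections, by
(\ref{mumford}). In all cases the left-hand terms have no $H^i$.
\end{proof}

We now apply Lazarsfeld's criterion for Koszulness, in the form used by Pareschi
\cite{pa}.

\begin{thm} \label{koszul}
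If $e \ge 1$ and $t \ge ed + (n+1)^2(d+\tau)$, then $\vte$ is projectively normal and its
homogeneous coordinate ring is Koszul.
\end{thm}

\begin{proof}
Let $L = \calo(\dte)$ and $R = \oplus_{m \ge 0} H^0(L^m)$. By (\ref{mumford}), $R$ is
generated in degree $1$, so it is the coordinate ring of $\vte$.

Put $\cf_0 = L$ and $\cf_{j+1} = M_{\cf_j} \otimes L$. All these bundles are biregular by
Lemma \ref{step}. Let $B_j = \oplus_{m \ge 0} H^0(\cf_j \otimes L^m)$. By (\ref{mumford}),
and since $H^0(M_{\cf_j}) = 0$, there are exact sequences
\[ 0 \rightarrow B_{j+1}(-1) \rightarrow H^0(\cf_j) \otimes R \rightarrow B_j
   \rightarrow 0. \]
As $B_0 = R_+(1)$, they splice together to a linear free resolution of $R/R_+$ over $R$.
\end{proof}

\section{Betti numbers and $N_p$ property}

We keep the notation of the previous sections. We first bound the regularity of the sheaves
$\cs^i_a$ for one value of $t$. The bound is linear in $a$ and does not involve $e$.

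\begin{pro} \label{uniform}
Let $e \ge 1$ and $L_0 = \calo(w,e)$. Then $\cs^i_a(L_0)$ is $anw$-regular for all
$i, a \ge 0$.
\end{pro}

\begin{proof}
Write $\cp = \cp_a(L_0)$ and $\cg = \cn^*(d)$. By Lemma \ref{filtration}, $\cs^i_a(L_0)$ is
filtered by $R^i\pi_*(\cp(-aE))$ and the sheaves (\ref{pieces}) with $0 \le s < a$ and
$t = ed + w$. It suffices to bound the regularity of each of these.

Apply Lemma \ref{step} $a$ times, starting from $L_0$. This shows that
$M_{L_0}^{\otimes a} \otimes L_0(a,a)$ is biregular. Hence so is its direct summand
\[ \cp(a,a) = \cp(-aE) \otimes \calo(a(d+1)E_0). \]
By (\ref{range}), $H^i(\tx, \cp(-aE + xE_0)) = 0$ for $i > 0$ and $x \ge a(d+1) - i$. Taking
$x \gg 0$, we see that $\cp(-aE)$ has no higher direct images. It then follows that
$\pi_*(\cp(-aE))$ is $a(d+1)$-regular. Note that $d + 1 \le nw$.

Next, $L_0(-E) = \calo(w-d, e+1)$ is biregular by Proposition \ref{structure}. Hence
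$H^0(L_0)$ maps onto $H^0(E, L_0|_E) = H^0(Z, (\sym^e \cg)(w))$. The bundle
$(\sym^e \cg)(w)$ is $0$-regular by Lemma \ref{schur}. So $M_{L_0,Z}$ is $w$-regular by
Lemma \ref{tensor}(1).

Since $\vv^i_{j,s}$ has degree $(j+1)e + s$, the sheaf (\ref{pieces}) equals
\[ \wedge^{a-j} M_{L_0,Z} \otimes \vv^i_{j,s}(\cg) \otimes \calo_Z((j+1)w - sd). \]
The bundle $\vv^i_{j,s}(\cg)$ is $w$-regular by Lemma \ref{schur}. By Lemma
\ref{tensor}(2), each tensor factor $M_{L_0,Z}$ raises the bound on regularity by $(n-1)w$.
So the regularity of this sheaf is at most
\[ w + (a-j)(n-1)w - (j+1)w + sd \le a(n-1)w + ad \le anw. \qedhere \]
\end{proof}

The main theorem follows by letting $t$ grow. Each factor of $M_{L_0}$ then acquires its own
twist, which pays for the bound of Proposition \ref{uniform}.

\begin{thm} \label{main}
Let $\delta = (n+1)^3(d+\tau)$. Suppose $e \ge 1$, $p \ge 0$, $q \ge 2$ and
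$t \ge ed + p + \delta$. Put $L = \calo(\dte)$ and $a = p+q-1$. Then:
\begin{enumerate}
\item $\ck_{p,q}(\tx, L) \simeq H^0(X, \cs^{q-1}_a(L))$, and its dimension is the finite
sum
\[ \sum_{j=0}^{a} \sum_{s \ge 0} \chi\Big(Z, \wedge^{a-j} M_{L,Z} \otimes
   \vv^{q-1}_{j,s}(\cn^*) \otimes \calo_Z((j+1)t) \Big). \]
\item $\ck_{p,q}(\tx, L) \not= 0$ if and only if
$\ck_{p',q}(\pp^{r-1}, \calo(e)) \not= 0$ for some $p' \le p$.
\end{enumerate}
In particular, $\vte$ has property $N_p$ if and only if the $e$-th Veronese embedding of
$\pp^{r-1}$ has property $N_p$.
\end{thm}

\begin{proof}
If $q > n+1$, all the spaces in the statement vanish for reasons of dimension. So assume
$a \le p+n$. Write $L = L_0 \otimes \calo(vE_0)$, with $L_0$ as in Proposition
\ref{uniform}. Since $\delta = (n+1)w$, we have
\[ v = t - ed - w \ge nw + p. \]
In particular, $v \ge nw$ and $v \ge a$. We claim that $\cs^i_a(L)$ is $0$-regular for
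every $i \ge 0$.

Let $W = H^0(L_0)$ and $S_v = H^0(\pp^N, \calo(v))$. Since $\pi_*L_0$ is $0$-regular, the
map $W \otimes S_v \rightarrow H^0(L)$ is surjective. Let $M'$ be the kernel of
$W \otimes S_v \otimes \calo_{\tx} \rightarrow L$. It is the direct sum of $M_L$ and a
trivial bundle. So it is enough to show that $R^i\pi_*(\wedge^a M' \otimes L)$ is
$0$-regular.

Let $K_v$ be the kernel bundle of $\calo(v)$ on $\pp^N$. Factoring the evaluation map
through $W \otimes \calo(vE_0)$ gives an exact sequence
\[ 0 \rightarrow W \otimes \pi^*(K_v|_X) \rightarrow M' \rightarrow
   M_{L_0} \otimes \calo(vE_0) \rightarrow 0. \]
It splits locally over $X$, because $S_v \otimes \calo_X \rightarrow \calo_X(v)$ does.
Hence $R^i\pi_*(\wedge^a M' \otimes L)$ has a filtration with quotients
\[ \wedge^{a-j}(W \otimes K_v) \otimes \cs^i_j(L_0) \otimes \calo((j+1)v),
   \qquad 0 \le j \le a. \]
The bundle $K_v$ is $1$-regular on $\pp^N$. On projective space, regularity is subadditive
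for the tensor product of a vector bundle and a coherent sheaf
\cite[Proposition 1.8.9]{la}. By Proposition \ref{uniform}, the $j$-th quotient therefore
has regularity at most
\[ (a-j) + jnw - (j+1)v \le a - v \le 0. \]
This proves the claim.

Thus each $\cs^i_a(L)$ is globally generated and has no higher cohomology. The Leray
spectral sequence and (\ref{kernel}) give
\[ \ck_{p,q}(\tx, L) \simeq H^0(X, \cs^{q-1}_a(L)). \]
The dimension of this space is $\chi(\cs^{q-1}_a(L))$, and the filtration of Proposition
\ref{local} gives the formula in (1).

By global generation, the space is nonzero exactly when $\cs^{q-1}_a(L)$ is. Fix $z \in Z$
and a nonzero $f \in W$. The products of $f$ with the sections of $\calo_X(v)$ vanishing at
$z$ form a space of dimension at least $v$. This space lies in the fiber of $M_{L,Z}$ at
$z$. So $\rank M_{L,Z} \ge v \ge p$, and Proposition \ref{local} gives (2). Applying (2) to
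every $p' \le p$ gives the last assertion.
\end{proof}

Combining the theorem with what is known about Veronese embeddings, we obtain the following.

\begin{cor} \label{values}
Suppose $t \ge ed + p + \delta$.
\begin{enumerate}
\item If $r = 2$, or $e = 1$, or $(r,e) = (3,2)$, then $\vte$ has property $N_p$.
\item If $r \ge 4$ and $e = 2$, then $\vte$ has property $N_p$ if and only if $p \le 5$.
\item If $r \ge 3$ and $e \ge 3$, then $N_p$ holds for $p \le e+1$ and fails for
$p \ge 3e-2$. If moreover $r = 3$ or $e \le 4$, then $N_p$ holds if and only if
$p \le 3e-3$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main}, it suffices to know each statement for $\calo_{\pp^{r-1}}(e)$. In
(1), the Veronese variety has minimal degree. Statement (2) is in \cite{jpw}. In (3), the
lower bound is in \cite{bcr} and the upper bound is in \cite{op}. Equality is proved in
\cite{bi} for $r = 3$, in \cite{vu} for $e = 3$, and in \cite{v4} for $e = 4$.
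\end{proof}

We turn to fat points. Let $P_1, \dots, P_h$ be distinct points of $\pp^n$, $n \ge 2$, and
let $m_1, \dots, m_h$ be positive integers. Put
$\cj = \bigcap \mathfrak m_{P_\nu}^{m_\nu}$ and $\sigma = \reg \cj$. Now
$\pi: \tx \rightarrow \pp^n$ denotes the blowup of these points, with exceptional divisors
$E_\nu$. For $t > \sigma$, the sheaf $\cj(t-1)$ is globally generated, so
$L = \calo(tE_0 - \sum m_\nu E_\nu)$ is very ample.

\begin{thm} \label{fat}
Suppose $p \ge 0$, $q \ge 2$ and $t \ge \sigma + \max(p,1)$. Then
$\ck_{p,q}(\tx, L) \not= 0$ if and only if
$\ck_{p',q}(\pp^{n-1}, \calo(m_\nu)) \not= 0$ for some $\nu$ and some $p' \le p$. In
particular, $L$ has property $N_p$ if and only if every $\calo_{\pp^{n-1}}(m_\nu)$ does.
\end{thm}

\begin{proof}
We use two standard facts about coherent sheaves on $\pp^n$.

First, suppose $\cf$ is $b$-regular and $\cf \rightarrow \cf'$ is an isomorphism away from a
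finite set. Then $\cf'$ is $b$-regular, because $H^i(\cf(m)) \rightarrow H^i(\cf'(m))$ is
surjective for all $i > 0$ and all $m$.

Second, suppose $\cf$ is $b$-regular and locally free away from a finite set, and $\cf'$ is
$b'$-regular. Then $\cf \otimes \cf'$ is $(b+b')$-regular. To see this, take a resolution
of $\cf'$ whose $j$-th term is a sum of copies of $\calo(-b'-j)$
\cite[Proposition 1.8.8]{la}, and tensor it with $\cf$. The resulting complex is exact away
from a finite set, which is enough for the usual diagram chase.

It follows that $\cj^m$ is $m\sigma$-regular. Hence
$H^i(\tx, L^m) = H^i(\pp^n, \cj^m(mt)) = 0$ for $i, m > 0$, and (\ref{kernel}) applies.

Put $a = p+q-1$ and $\cs^i = R^i\pi_*(\wedge^a M_L \otimes L)$. Let $\cz$ be the kernel of
$H^0(\cj(t)) \otimes \calo \rightarrow \cj(t)$. Since $\cj(t)$ is $0$-regular, $\cz$ is
$1$-regular. By the second fact, $\wedge^a \cz \otimes \cj(t)$ is $(a + \sigma - t)$-regular.
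The natural map $\wedge^a \cz \otimes \cj(t) \rightarrow \cs^0$ is an isomorphism away from
the $P_\nu$. So $\cs^0$ is also $(a + \sigma - t)$-regular. As $a + \sigma - t \le q-1$, we
get
\[ H^{q-1}(\pp^n, \cs^0) = H^q(\pp^n, \cs^0) = 0. \]
The sheaves $\cs^i$ with $i \ge 1$ have finite support. The Leray spectral sequence
therefore gives
\[ \ck_{p,q}(\tx, L) \simeq H^0(\pp^n, \cs^{q-1}) = \bigoplus_\nu \cs^{q-1}_{P_\nu}. \]

The proofs of Lemma \ref{filtration} and Proposition \ref{local} are local on the base. So
they apply near $P_\nu$, with $Z = P_\nu$, $r = n$ and $e = m_\nu$. To check the rank
hypothesis, multiply a fixed nonzero section of $\cj(\sigma)$ by the forms of degree
$t - \sigma$ vanishing at $P_\nu$. This gives $\rank M_{L,P_\nu} \ge t - \sigma \ge p$.
Proposition \ref{local} now completes the proof.
\end{proof}

For very general points of the plane, Nagata's conjecture, proved in \cite{oai} (see also
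\cite{ec}), turns this into a bound close to the boundary of the ample cone.

\begin{cor}
Let $\tx$ be the blowup of $\pp^2$ at $h \ge 10$ very general complex points, and let
$e, p \ge 1$. Then $\dte$ is not ample for $t \le e\sqrt{h}$, and it has property $N_p$ for
$t \ge \lfloor (e+1)\sqrt{h} \rfloor + p - 1$.
\end{cor}

\begin{proof}
The first statement holds because $\dte^2 = t^2 - he^2$. By \cite{oai}, the class
$\sqrt{h}\,E_0 - E$ is nef. If $b + 3 > (e+1)\sqrt{h}$, then $bE_0 - eE - K_{\tx}$ is nef and
big, so $H^1(\cj(b)) = 0$ by Kawamata-Viehweg vanishing. Hence
$\sigma \le \lfloor (e+1)\sqrt{h} \rfloor - 1$. Rational normal curves have property $N_p$
for all $p$, so Theorem \ref{fat} applies.
\end{proof}

\begin{remark} \label{sharp}
The shape of the bound $t \ge ed + p + \delta$ cannot be improved, except in its constants.
If $Z \subset \pp^n$ is a complete intersection of $r$ forms of degree $d$, then $G$ defines
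a map to $\pp^{r-1}$ with positive-dimensional fibers. So $\dte$ is not ample for
$t \le ed$, and the coefficient of $e$ is optimal. A linear term in $p$ is also needed. On
the blowup of $\pp^2$ at one point, $\dte$ with $t > e$ has property $N_p$ exactly when
$3t - e \ge p+3$ \cite{gp}.
\end{remark}

\begin{remark}
Theorem \ref{fat} suggests asking whether, for $X = \pp^n$ and nonsingular $Z$ of any
dimension, the conclusion of Theorem \ref{main} already holds when $t - p$ is at least the
regularity of $\ci^e$. Our argument does not give this.
\end{remark}

\end{document}
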